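\documentclass[12pt,a4paper,oneside]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Set}[1]{{\left\{{#1}\right\}}}
\newcommand{\one}{{\bf 1}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title[Common tiles in a sum of fundamental domains]{Common tiles in a sum of fundamental domains: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greb\'ik and Kolountzakis proved that two lattices of equal volume in $\RR^d$, with bounded measurable fundamental domains $D_1$ and $D_2$, have a measurable common tile inside $D_1+D_2$. Their proof depends on the matching theorem of Bowen, Kun and Sabok for one-ended hyperfinite graphings. We give a short, self-contained proof. It needs neither that theorem nor the structure theory behind it, and it treats all pairs of lattices in the same way.
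\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $L\subseteq\RR^d$ be a lattice. A \textit{fundamental domain} of $L$ is a set with exactly one point in every coset of $L$. A \textit{tile} for $L$ is a measurable set $E$ with exactly one point in almost every coset, that is,
$$
\sum_{\ell\in L}\one_E(x+\ell)=1\quad\text{a.e.}
$$

The question whether one set can serve several lattices goes back to Steinhaus, who asked it for the rotations of $\ZZ^2$. Jackson and Mauldin \cite{JM} constructed a common fundamental domain for these lattices, with no claim of measurability. For $d\ge3$ the rotations of $\ZZ^d$ have no measurable common tile \cite{KW}.

Finitely many lattices of equal volume do have a common tile if the sum of their duals is direct \cite{Kol}, and two lattices of equal volume always have one \cite{HW}. Grepstad and Kolountzakis \cite{GK} showed that for two lattices the tile can be taken bounded. Spyridakis \cite{Spy} derived this directly from the measurable Hall theorem of Cie\'sla and Sabok \cite{CS}. Greb\'ik and Kolountzakis then located the tile inside an explicit set.

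\begin{theorem}[\cite{GrK}]\label{th:main}
Suppose that the lattices $L_1,L_2\subseteq\RR^d$ have equal volume, and that $D_1,D_2$ are bounded measurable fundamental domains of $L_1,L_2$ respectively. Then some Lebesgue measurable subset of $D_1+D_2$ is a tile for both lattices.
\end{theorem}

The proof in \cite{GrK} passes to the quotient by $L_1\cap L_2$ and splits into three cases according to the rank of this group. In the main case the tile is supplied by a theorem of Bowen, Kun and Sabok \cite[Theorem 1.1]{BKS} on one-ended hyperfinite graphings. That theorem is proved by means of connected toasts, which are in turn built from measurable one-ended spanning trees \cite{CGMT,Tim}.

The proof below replaces this entire chain. Beyond basic measure theory it uses only the Krein--Milman theorem and Ekeland's variational principle.

\subsection{Tiles as matchings}\label{ss:matching}

Rescale so that both lattices have volume $1$. As in \cite{GrK}, we start from
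$$
f=\one_{D_1}*\one_{D_2},\qquad U=\Set{f>0}\subseteq D_1+D_2 .
$$
Let $X_i=\RR^d/L_i$ and $X=X_1\sqcup X_2$. The bipartite graph $\cB$ has vertex set $X$ and edge set $U$: the point $x\in U$ is an edge joining $x+L_1$ to $x+L_2$. Multiple edges are allowed. The degrees are bounded because $U$ is bounded.

For a bounded measurable function $g$ on $U$ and a vertex $v$, let $\partial g(v)$ be the sum of $g$ over the edges at $v$. Call $g$ \textit{balanced} if $\partial g=0$ a.e. The \textit{fractional perfect matchings} form the set
$$
\cP=\Set{g:\ g\ge0\text{ and }\partial g=1\text{ a.e.}}.
$$
For each $i$ the function $f$ is an average of translates of $\one_{D_i}$, so $f\in\cP$. Theorem \ref{th:main} will follow once we find an indicator function in $\cP$. If measurability is dropped, Hall's theorem is enough for this \cite{GrK}; see also Speegle \cite{Spe}.

We shall choose $\sigma\in\cP$ with values in $\Set{0,\frac12,1}$ so that it satisfies one inequality, \eqref{eq:key} below. Its edges of weight $\frac12$ form bi-infinite paths, which we call \textit{lines}. The inequality shows that a component of $\cB$ contains at most one line, and that finitely many edges separate the two ends of that line. Repeated translation by a lattice vector then singles out one of the ends. This orients the lines, and the same inequality forbids oriented lines. So there are no lines.

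The general plan comes from \cite{BKS}. We take from there the half-integrality of extreme points, the aim of making the lines small in measure, the perturbation by a positive fractional matching together with randomly signed cycles, and the separate treatment of components with one line. The simplification is in the execution. Inequality \eqref{eq:key} is homogeneous and can be tested on arbitrarily small perturbations. The cycles for the test can therefore be found by merely counting edges and vertices, with no control on their shape. The last step extends the orientation argument used in \cite{GrK} when $L_1\cap L_2$ has rank $d-1$. Here it applies to every rank, and no growth estimate is needed.

\section{The support graph}\label{s:graph}

We write $|\cdot|$ for measure and $\#$ for cardinality. Each $X_i$ is identified with $D_i$ and carries Lebesgue measure. A set $S\subseteq U$ is viewed as a subgraph, and $V(S)$ denotes the set of endpoints of its edges.

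The vertices and edges of a component of $\cB$ all lie in one coset of the countable group $\Gamma=L_1+L_2$. Hence the components that meet a given null set form a null set, and we discard such components without comment. The sets and maps constructed from the graph below are measurable, since they are defined by countably many measurable conditions on $\Gamma$-translates. Translation invariance gives
$$
\int\sum_{\gamma\in\Gamma}\Psi(x,x+\gamma)\,dx=\int\sum_{\gamma\in\Gamma}\Psi(x+\gamma,x)\,dx
$$
for measurable $\Psi\ge0$. Thus \textit{double counting} within components is valid for measures (this is the mass-transport principle). For example, $\int_{X_i}\partial g=\int_U g$.

Adjacent edges differ by an element of the finite set $(L_1\cup L_2)\cap(U-U)$. So for every $n$ there is $\rho_n>0$ such that
\begin{equation}\label{eq:sparse}
\text{distinct edges $x,y$ within graph distance $n$ satisfy }\|x-y\|>\rho_n .
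\end{equation}

A \textit{parallel family} is a family of pairwise vertex-disjoint walks $W_x$, $x\in A$, where $|A|>0$, all the walks start on the same side of $\cB$, and the edges of $W_x$ are
$$
x+\gamma_1,\ x+\gamma_2,\ \ldots,\ x+\gamma_r
$$
for fixed $\gamma_1=0,\gamma_2,\ldots,\gamma_r\in\Gamma$. \textit{If finite walks with some measurable property occur in a non-null set of components, then there is a parallel family of such walks.} Indeed, one of the countably many choices of the starting side and of $(\gamma_t)$ works for a set $A$ of positive measure, and we may shrink $A$ to have diameter less than $\rho_{2r}$.

The \textit{alternating sum} of a parallel family is the function $\sum_t\pm\one_{A+\gamma_t}$, with the sign $+$ for steps from $X_1$ to $X_2$ and the sign $-$ for steps from $X_2$ to $X_1$. It is balanced if the walks are closed.

Our first lemma is a standard consequence of amenability (compare \cite{KM}). We include the proof.

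\begin{lemma}\label{lm:cycles}
If $S\subseteq U$ is measurable and $|S|>|V(S)|$, then there is a balanced function with values in $\Set{0,\pm1}$ which vanishes off $S$ and is not a.e.\ zero.
\end{lemma}

\begin{proof}
Let $T_i=D_i\cap(S+L_i)$, so that $|T_1|+|T_2|=|V(S)|$. By boundedness there is a finite $K\subseteq\Gamma$ such that the endpoint in $X_i$ of any edge $y\in S$ lies in $T_i\cap(y+K)$. For finite $F\subseteq\Gamma$ and $x\in\RR^d$, the finite graph $S\cap(x+F)$ therefore has at most $\sum_i\#\bigl(T_i\cap(x+F+K)\bigr)$ vertices. The integral over $x\in\RR^d$ of its number of edges minus its number of vertices is thus at least
$$
\#F\cdot|S|-\#(F+K)\cdot|V(S)| .
$$
This is positive when $F$ is a large box in the finitely generated free abelian group $\Gamma$. So $S\cap(x+F)$ contains a cycle, possibly of length two, for a non-null set of $x$. Take the alternating sum of a parallel family of cycles in $S$.
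\end{proof}

The next lemma is the only place where the special form of $f$ matters. The use of connectedness in it follows \cite[proof of Lemma 3]{GrK}.

\begin{lemma}\label{lm:connected}
For every $\lambda\in L_2$ there is $m_\lambda<\infty$ such that, for almost every $v\in X_1$, the vertices $v$ and $v+\lambda$ are at distance at most $m_\lambda$ in $\cB$.
\end{lemma}

\begin{proof}
The vectors $\lambda$ with this property form a subgroup $G$ of $L_2$. The function $y\mapsto|(D_1+y)\setminus U|$ is continuous and equals $1$ for large $y$, so its zero set $Q$ is compact. Its integral over $D_2$ is $\int_{\RR^d\setminus U}f=0$, so $Q$ contains almost all of $D_2$. The closed set $Q+L_2$ therefore has null complement and equals $\RR^d$.

Suppose that $\lambda\in L_2$ and $y,y+\lambda\in Q$. For almost every $x$ in the fundamental domain $D_1+y$, both $x$ and $x+\lambda$ belong to $U$. These two edges lead from $x+L_1$ through $x+L_2$ to $x+\lambda+L_1$. Hence $\lambda\in G$.

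It follows that the closed sets $Q+G$ and $Q+(L_2\setminus G)$ are disjoint. They cover the connected space $\RR^d$, so the second is empty and $G=L_2$.
\end{proof}

\section{The choice of a fractional matching}\label{s:choice}

The set $\cP$ is convex, closed and bounded in $L^2(U)$, hence weakly compact. By the Krein--Milman theorem it is the closed convex hull of its extreme points. The following is a special case of \cite[Lemma 4.2]{BKS}.

\begin{lemma}\label{lm:half}
Every extreme point $g$ of $\cP$ takes values in $\Set{0,\frac12,1}$ a.e.
\end{lemma}

\begin{proof}
Let $S=\Set{0<g<1}$. If $|S|>|V(S)|$, then Lemma \ref{lm:cycles} applies to $\Set{\varepsilon<g<1}$ for small $\varepsilon>0$. It gives $z\ne0$ with $g\pm\varepsilon z\in\cP$, which is impossible. So $|S|\le|V(S)|$.

The degree in $S$ is at least $2$ on $V(S)$ and has integral $2|S|$. Hence almost every vertex of $V(S)$ has exactly two edges in $S$, and their weights add up to $1$. The function $z=\operatorname{sgn}(g-\frac12)\min(g,1-g)$ is then balanced and $g\pm z\in\cP$. Thus $z=0$.
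\end{proof}

Ekeland's principle \cite{Eke} states that if $\Phi$ is a continuous function, bounded below, on a nonempty complete metric space, and $\varepsilon>0$, then there is a point $\sigma$ such that $\Phi(g)\ge\Phi(\sigma)-\varepsilon\operatorname{dist}(g,\sigma)$ for all $g$.

\begin{lemma}\label{lm:key}
There is $\sigma\in\cP$, with values in $\Set{0,\frac12,1}$, which has the following property. Let $\cL=\Set{\sigma=\frac12}$. If $z,h$ are bounded measurable functions on $U$ such that $z=0$ off $\cL$, $h\ge0$ on $\Set{\sigma=0}$, and $z+h$ is balanced, then
\begin{equation}\label{eq:key}
\|z\|_1\le3\|h\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
The set $\cH$ of $\Set{0,\frac12,1}$-valued elements of $\cP$ is closed in $L^1(U)$, and nonempty by Lemma \ref{lm:half}. Let $\sigma\in\cH$ be given by Ekeland's principle for $\Phi(g)=\int_U\min(g,1-g)$ and $\varepsilon=\frac12$. For $g\in\cP$ put
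$$
a(g)=\int_{\cL}|g-\sigma|,\qquad b(g)=\int_{U\setminus\cL}|g-\sigma| .
$$
On $\cL$ we have $\min(g,1-g)=\frac12-|g-\sigma|$, and off $\cL$ we have $\min(g,1-g)\le|g-\sigma|$. So for $g\in\cH$
$$
-\tfrac12\bigl(a(g)+b(g)\bigr)\le\Phi(g)-\Phi(\sigma)\le b(g)-a(g),
$$
which gives $a(g)\le3b(g)$. Both $a$ and $b$ are continuous and $a$ is convex. Moreover $b$ is affine on $\cP$, since its integrand is $g$ where $\sigma=0$ and $1-g$ where $\sigma=1$. As $\cH$ contains the extreme points, $a\le3b$ holds on all of $\cP$.

For small $t>0$ we have $\sigma+t(z+h)\in\cP$. Hence $\int_{\cL}|z+h|\le3\int_{U\setminus\cL}|h|$, and \eqref{eq:key} follows by the triangle inequality.
\end{proof}

Fix this $\sigma$. Our goal is to show that $\cL$ is null. Taking $h=0$ in \eqref{eq:key}, we see that
\begin{equation}\label{eq:rigid}
\text{a balanced function which vanishes off $\cL$ is zero a.e.}
\end{equation}
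Every vertex of $V(\cL)$ has degree $2$ in $\cL$, so $|\cL|=|V(\cL)|$. By \eqref{eq:rigid} there is no parallel family of cycles in $\cL$. Thus, up to a null set, $\cL$ is a disjoint union of lines.

\section{The case of several lines}\label{s:several}

\begin{lemma}\label{lm:one}
Almost every component of $\cB$ contains at most one line.
\end{lemma}

\begin{proof}
Call a path a \textit{bridge} if its ends lie on different lines and its inner vertices lie on no line. No edge of a bridge is in $\cL$. A component with two lines contains a bridge. So if the lemma fails, there is a parallel family of bridges $W_x$, $x\in A$, of some length $r$. After shrinking $A$ we may assume that $f\ge\delta>0$ on all their edges. Fix an odd integer $n$.

\smallskip
\noindent\textbf{1. Balanced functions through the bridges.}
Let $A'\subseteq A$ have positive measure. Adding the bridges $W_x$, $x\in A'$, to $\cL$ adds edges of measure $r|A'|$ and vertices of measure $(r-1)|A'|$. By Lemma \ref{lm:cycles} the resulting graph supports a nonzero balanced function with values in $\Set{0,\pm1}$. Its absolute value is constant along each bridge, and by \eqref{eq:rigid} it is $1$ on a non-null set of bridges.

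Since $A'$ was arbitrary, exhaustion gives disjoint sets $A_1,\ldots,A_m\subseteq A$, each of diameter less than $\rho_{n+2r}$, with $\sum_j|A_j|\ge|A|/2$, and balanced functions $z_1,\ldots,z_m$ with the following property: $|z_j|=1$ on the bridges $W_x$, $x\in A_j$, and $z_j=0$ on all other edges outside $\cL$.

\smallskip
\noindent\textbf{2. An upper bound.}
Let $z=\sum_j\varepsilon_jz_j$, where the $\varepsilon_j$ are independent uniform random signs. Off $\cL$ we have $|z|\le f/\delta$. So the function
$$
h=z\one_{U\setminus\cL}+(f-\sigma)/\delta
$$
is nonnegative on $\Set{\sigma=0}$. Also $z\one_{\cL}+h$ is balanced, and $\|h\|_1\le3/\delta$ because $\|f\|_1=\|\sigma\|_1=1$. By \eqref{eq:key},
\begin{equation}\label{eq:upper}
\int_{\cL}|z|\le9/\delta\quad\text{for every choice of signs.}
\end{equation}

\smallskip
\noindent\textbf{3. A lower bound.}
For $v\in V(\cL)$ let $I_v$ be the set of $n$ consecutive vertices centered at $v$ on its line, and let $e_v,e_v'$ be the two edges of the line that leave $I_v$. Let $N(v)\le n$ be the number of bridges $W_x$, $x\in\bigcup_jA_j$, that meet $I_v$. Each of these has just one end in $I_v$, and by \eqref{eq:sparse} no two of them belong to the same $A_j$.

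Add the equations $\partial z(u)=0$, $u\in I_v$, with alternating signs. The line edges inside $I_v$ cancel, and we find that $z(e_v)+z(e_v')$ is a sum of $N(v)$ independent uniform signs. A sum $Y$ of $N$ such signs has $\EE Y^2=N$ and $\EE Y^4\le3N^2$, so $\EE|Y|\ge\sqrt{N/3}$ by H\"older's inequality. Therefore
$$
\EE\bigl(|z(e_v)|+|z(e_v')|\bigr)\ge\sqrt{N(v)/3}\ge N(v)/\sqrt{3n}.
$$
Integrate this over $v\in V(\cL)$. Each edge of $\cL$ leaves exactly two of the sets $I_v$, and each bridge meets exactly $2n$ of them. Double counting gives
$$
2\,\EE\int_{\cL}|z|\ \ge\ \frac{2n}{\sqrt{3n}}\sum_j|A_j|\ \ge\ |A|\sqrt{n/3}.
$$
Since $A$ and $\delta$ do not depend on $n$, this contradicts \eqref{eq:upper} for large $n$.
\end{proof}

\section{The case of a single line}\label{s:single}

Let $X'$ be the set of vertices whose component contains a line. By Lemma \ref{lm:one} we may assume that this line is unique.

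\begin{lemma}\label{lm:cut}
There is a measurable map $q:X'\to V(\cL)$, sending each vertex to the line of its component, such that in almost every component of $X'$:
\begin{itemize}
\item[(a)] $q$ is finite-to-one;
\item[(b)] for each vertex $v_0$ of the line, all but finitely many edges $uv$ of the component have $q(u)$ and $q(v)$ strictly on the same side of $v_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a walk \textit{admissible} if each of its steps from $X_2$ to $X_1$ uses an edge with $\sigma>0$. Steps from $X_1$ to $X_2$ are unrestricted. Within a component we number the vertices of the line consecutively as $v_i$, $i\in\ZZ$, starting anywhere and in either direction. The definition of $q$ will not use this numbering.

\smallskip
\noindent\textbf{1. There are no admissible shortcuts.}
We claim that, in almost every component,
\begin{equation}\label{eq:shortcut}
\text{every admissible walk from $v_i$ to $v_j$ has length at least }|i-j|/3 .
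\end{equation}
Otherwise there is a parallel family of closed walks, indexed by a set $A$, each consisting of an admissible walk of length $m$ followed by a segment of a line of length $\ell>3m$. Write its alternating sum as $h+z$, where $h$ consists of the first $m$ terms. Admissibility gives $h\ge0$ on $\Set{\sigma=0}$. But $\|h\|_1\le m|A|$ and $\|z\|_1=\ell|A|$, contrary to \eqref{eq:key}.

\smallskip
\noindent\textbf{2. Admissible walks lead from the line to every vertex and back.}
Let $R\supseteq V(\cL)$ be the set of vertices that can be reached from $V(\cL)$ by an admissible walk. For $x\in U$ put
$$
\varphi(x)=\one_R(x+L_2)-\one_R(x+L_1).
$$
Then $\varphi\ge0$, and $\varphi=0$ wherever $\sigma>0$. Since $f,\sigma\in\cP$,
$$
\int_U\varphi f=|R\cap X_2|-|R\cap X_1|=\int_U\varphi\sigma=0 .
$$
As $f>0$ on $U$, we get $\varphi=0$ a.e. Up to a null set, $R$ is thus a union of components, and so $R=X'$. The same argument, with $\varphi\le0$, applies to the set of vertices from which $V(\cL)$ can be reached.

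\smallskip
\noindent\textbf{3. Definition of $q$.}
For $v\in X'$ let $p(v)$ be the start of a shortest admissible walk from the line to $v$, and let $q(v)$ be the end of a shortest admissible walk from $v$ to the line. Break ties by a fixed order on $X$, say the lexicographic order on each $D_i$ with $X_1$ before $X_2$.

If $u$ lies on a shortest admissible walk from $p(v)$ to $v$, then $p(u)=p(v)$. Indeed, every candidate for $p(u)$ is a candidate for $p(v)$, and $p(v)$ is one of them. The corresponding statement holds for $q$. For $y\in V(\cL)$ put
$$
s(y)=\#p^{-1}(y)+\#q^{-1}(y).
$$
It follows that there are admissible walks from $p(v)$ to $v$ and from $v$ to $q(v)$ with at most $s(p(v))$ and $s(q(v))$ vertices respectively.

Double counting gives $\int_{V(\cL)}s=2|X'|<\infty$, which proves (a). The set of $y\in V(\cL)$ for which $s>n/6$ at one of the two vertices $n$ steps from $y$ along the line has measure at most $2|\Set{s>n/6}|$. These measures are summable in $n$. By the Borel--Cantelli lemma, for almost every line and every choice of $v_0$ on it, there is $C<\infty$ such that
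\begin{equation}\label{eq:sublinear}
s(v_i)\le|i|/6+C,\qquad i\in\ZZ .
\end{equation}

\smallskip
\noindent\textbf{4. Proof of (b).}
Let $uv$ be an edge with $u\in X_1$ and $v\in X_2$. Let $v_i=p(u)$, and let $v_j$ be either $q(u)$ or $q(v)$. The step from $u$ to $v$ is admissible, so in both cases there is an admissible walk from $v_i$ to $v_j$ of length at most $s(v_i)+s(v_j)$. By \eqref{eq:shortcut} and \eqref{eq:sublinear},
$$
|i-j|\le\tfrac12\bigl(|i|+|j|\bigr)+6C .
$$
If $|i|>12C$ this forces $ij>0$, so that $q(u)$ and $q(v)$ both lie strictly on the same side of $v_0$ as $v_i$. Only finitely many edges have $|i|\le12C$, because $p$ is finite-to-one and the degrees are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $|\cL|>0$. A line has infinitely many vertices in $X_1$, and any two of them differ by an element of $L_2$. So the image of $L_2$ in $X_1$ is an infinite finitely generated abelian group. Fix $\lambda\in L_2$ whose image has infinite order.

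Take a line and a vertex $v_0\in X_1$ on it, and put $u_n=v_0+n\lambda$ for $n\ge0$. These vertices are distinct. By Lemma \ref{lm:connected}, $u_n$ is joined to $u_{n+1}$ by a path of length at most $m_\lambda$. Since the degrees are finite, for large $n$ these paths avoid the finitely many exceptional edges of Lemma \ref{lm:cut}(b). Hence $q(u_n)$ eventually stays on one side of $v_0$. By Lemma \ref{lm:cut}(a) it tends to the corresponding end of the line.

This end does not depend on $v_0$. Any other starting vertex has the form $v_0+\mu$ with $\mu\in L_2$, and it produces the sequence $u_n+\mu$. This sequence stays within distance $m_\mu$ of $u_n$. As before, $q(u_n+\mu)$ and $q(u_n)$ lie on the same side of $v_0$ for large $n$.

We have thus chosen, measurably, one end of almost every line. Direct the edges of each line toward that end. Put $z=1$ on the edges of $\cL$ directed from $X_1$ to $X_2$, $z=-1$ on the other edges of $\cL$, and $z=0$ off $\cL$. The signs alternate along each line, so $z$ is balanced. This contradicts \eqref{eq:rigid}.

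Therefore $\cL$ is null, and $\sigma=\one_E$ a.e.\ for the measurable set
$$
E=\Set{\sigma=1}\subseteq U\subseteq D_1+D_2 .
$$
Since $\sigma\in\cP$, the set $E$ is a tile for both $L_1$ and $L_2$.
\end{proof}

\end{document}
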